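\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{\C{\mathbb P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\dbar}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ocal}{\mathcal{O}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title[Logarithmic Bergman kernel]{The logarithmic Bergman kernel from H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Sun's asymptotics for the Bergman kernel of the sections that vanish along a smooth subvariety, with the optimal relative error $O(1/k)$. The only analytic input is H\"ormander's estimate. Two examples show that the error terms of the original statement have to be corrected.
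\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact complex manifold of dimension $m$, and let $L\to M$ be a holomorphic line bundle with a smooth metric $h$ of positive curvature. Distances are measured in the K\"ahler metric $\omega=\frac i2\Theta_h$. The space $\hcal_k=H^0(M,L^k)$ carries the inner product $\int_M h(s_1,s_2)\,\omega^m/m!$. For an orthonormal basis $\{s_i\}$, the Bergman kernel $\rho_k=\sum|s_i|_h^2$ is asymptotic to $(k/\pi)^m$, uniformly on $M$ \cite{Tian,Zelditch}. Fix a smooth subvariety $V$ of dimension $n<m$, and let $\hcal_{k,V}\subset\hcal_k$ consist of the sections vanishing on $V$. The same sum over an orthonormal basis of $\hcal_{k,V}$ is the logarithmic Bergman kernel $\rho_{k,V}$.

This kernel governs the expected zeros of a Gaussian random section conditioned to vanish on $V$. Shiffman, Zelditch and Zhong \cite{SZZ} studied it for finite $V$. Sun \cite{Sun} treated general smooth $V$, using the Ohsawa--Takegoshi--Manivel extension theorem and the off-diagonal asymptotics of the Bergman kernel. Finski \cite{F1,F2} then obtained complete off-diagonal expansions in much greater generality. His proofs rest on a semiclassical extension theorem, the expansion of Dai--Liu--Ma \cite{DLM} and a calculus of Schwartz kernels. The partial Bergman kernels of \cite{RS,CM}, where the order of vanishing grows with $k$, belong to a different regime.

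Here we prove Sun's theorems without an extension theorem and without any previously known kernel asymptotics. Throughout, $k$ is large, $r=d(z,V)$, and $\epsilon(k)$ denotes a quantity that is uniformly $O(k^{-N})$ for every $N$. Far from $V$ the vanishing condition has no visible effect.

\begin{theo}\label{away}
If $r\geq\frac{\log k}{\sqrt k}$, then $\rho_{k,V}(z)=(1-\epsilon(k))\,\rho_k(z)$.
\end{theo}

The main result describes the remaining points.

\begin{theo}\label{main}
There are constants $C$ and $C_N$, $N\geq1$, independent of $k$ and $z$, such that the following hold for $r\leq\frac{\log k}{\sqrt k}$.
\begin{itemize}
\item[(i)] $\displaystyle\frac{\rho_{k,V}}{\rho_k}(z)=(1-e^{-kr^2})(1+R_k(z))$ with $\displaystyle|R_k(z)|\leq\frac Ck$.
\item[(ii)] $\displaystyle\Big|1-\frac{\rho_{k,V}}{\rho_k}(z)-e^{-kr^2}\Big|\leq k^{-1/2}e^{-kr^2}+C_Nk^{-N}$ for every $N$.
\end{itemize}
\end{theo}

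By Theorem \ref{away}, both estimates in fact hold on all of $M$. They differ from the printed form of \cite[Theorem 1.2]{Sun} in two places, and in both places the printed form is false.

First, for $r\leq\sqrt{\log k/(2k)}$ the bound printed there is $|R_k|\leq C_\epsilon kr^2/k^{-1/2+\epsilon}$, presumably meaning $C_\epsilon kr^2k^{-1/2+\epsilon}$. Either version forces $R_k\to0$ as $r\to0$. For a plane conic, however, $R_k\to-2/(k+1)$ (Section \ref{proj}), so the rate in (i) is optimal. Part (i) gives the intended bound, even with $\epsilon=0$, whenever $r\geq k^{-3/4}$. It gives that bound in the whole range if the remainder is attached to the Gaussian, as it is in the off-diagonal estimate used in \cite{Sun}. Indeed, for $r\leq\sqrt{\log k/(2k)}$,
\[
\frac{\rho_{k,V}}{\rho_k}=1-e^{-kr^2}(1+\widetilde R_k),\qquad
|\widetilde R_k|=(e^{kr^2}-1)|R_k|\leq Ckr^2k^{-1/2}.
\]

Second, in the ``neck'' $\sqrt{\log k/(2k)}<r<\log k/\sqrt k$ the printed estimate is $\rho_{k,V}/\rho_k=1-O(e^{-kr^2})$. Part (ii) gives exactly this for $r\leq b\sqrt{\log k/k}$ with any fixed $b$. In the whole neck it gives this up to an additive $\epsilon(k)$, and Section \ref{neck} shows that the additive term cannot be dropped for smooth metrics.

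The proof writes down an approximate reproducing kernel as a finite geometric series,
\[
F=\sum_{j<N}(-QT)^jQ\,e^{\zeta\cdot\bar u}.
\]
Here $T$ is a small differential operator that records the Taylor expansion of the metric. The operator $Q$ is the identity for $\hcal_k$, and for $\hcal_{k,V}$ it subtracts the restriction to $V$. The two series differ by a polynomial, whereas the first has size $e^{|u|^2}\approx e^{kr^2}$ on the diagonal. This one observation covers both ranges of $r$ and all codimensions.

For $Q=\mathrm{id}$ the method is not new. It is a short form of the perturbation of the Bargmann--Fock model by Hezari, Kelleher, Seto and Xu \cite{HKSX}. The passage from local to global kernels follows Tian \cite{Tian} and Berman, Berndtsson and Sj\"ostrand \cite{BBS}. What we add is the insertion of $Q$ and the comparison of the two series.

Section \ref{proj} contains two computations in projective space. Section \ref{setup} fixes coordinates and applies H\"ormander's estimate, and Section \ref{calc} proves both theorems. Section \ref{neck} gives the example in the neck. The proofs of the theorems do not depend on Sections \ref{proj} and \ref{neck}.

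\section{Two computations in complex projective space}\label{proj}

Take $L=\ocal(1)\to\CP^m$ with the weight $\log(1+|z|^2)$. Sections of $L^k$ are polynomials of degree at most $k$. The monomials are orthogonal, and
\begin{equation}\label{monomials}
\|z^\alpha\|^2=\frac{\alpha!\,(k-|\alpha|)!}{k!}\,\|1\|^2,\qquad \rho_k=\|1\|^{-2}.
\end{equation}
Write $z=(z',z'')\in\C^n\times\C^{m-n}$ and let $V$ be the linear subspace $z''=0$. The orthogonal projection onto $\hcal_{k,V}$ is then $f\mapsto f-f(z',0)$, which is the model for $Q$. At $(0,z'')$ we get $\rho_{k,V}/\rho_k=1-(1+|z''|^2)^{-k}$.

Now let $V\subset\CP^2$ be the conic $z_2=z_1^2$, and let $k\geq2$. The circle action $(e^{i\theta}z_1,e^{2i\theta}z_2)$ preserves $V$ and the metric, so $\hcal_{k,V}$ is the orthogonal sum of its weight spaces. Those of weight $0$ and $1$ are trivial, and the one of weight $2$ is spanned by $z_2-z_1^2$. Sections of higher weight are $O(|z_2|^2)$ on the line $z_1=0$. By \eqref{monomials}, $\|z_2-z_1^2\|^2=\frac{k+1}{k(k-1)}\|1\|^2$. Hence, for fixed $k$,
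\[
\frac{\rho_{k,V}}{\rho_k}(0,z_2)=\frac{k-1}{k+1}\,k|z_2|^2+O(|z_2|^4).
\]
Since $r\sim|z_2|$ as $z_2\to0$, the remainder $R_k(0,z_2)$ tends to $-2/(k+1)$.

\section{Setting up the general case}\label{setup}

\subsection{Coordinates}
At each $p\in M$ take holomorphic normal coordinates $x$ and a holomorphic frame $e$ of $L$ with $|e|_h^2=e^{-\phi}$ and $\phi=|x|^2+O(|x|^4)$. They can be chosen locally smoothly in $p$. By compactness, the size of the charts and the bounds on all derivatives are uniform.

For $p\in V$ we arrange that $T_pV=\{x''=0\}$, where $x=(x',x'')\in\C^n\times\C^{m-n}$. Then $V$ is a graph $x''=G(x')=A(x')+O(|x'|^3)$, with $A$ homogeneous quadratic. The coordinates $w=(x',x''-G(x'))$ have Jacobian $1$, and in them $V=\{w''=0\}$. For $p\notin V$ put $w=x$ and $A=0$. In both cases, with $\lambda$ the Lebesgue measure,
\begin{equation}\label{normal}
\begin{gathered}
\phi=|w|^2+2\Re\big(A(w')\cdot\bar w''\big)+O(|w|^4),\\
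\omega^m/m!=J\,d\lambda,\qquad J=1+O(|w|^2).
\end{gathered}
\end{equation}

\begin{lem}\label{distance}
Every $z$ sufficiently near $V$ has coordinates $w=(0,v)$ in the chart of some $p\in V$, with $r=|v|(1+O(|v|^2))$.
\end{lem}

\begin{proof}
In a smooth family of charts, consider the map sending $(p,v)$ to the point with coordinates $(0,v)$ in the chart of $p$. Its differential is invertible along $v=0$, so small $v$ suffice to cover a neighborhood of $V$. For small $v$ we have $|x'|^2+|v-G(x')|^2\geq|v|^2$, because $G=O(|x'|^2)$. So in the coordinates $x$ the Euclidean distance from $(0,v)$ to $V$ is $|v|$. A shortest path from $z$ to $V$ stays where $|x|=O(|v|)$, and there the metric is Euclidean up to a factor $1+O(|v|^2)$.
\end{proof}

\subsection{Rescaling}
Put $t=k^{-1/2}$ and $\zeta=w/t$, and fix an integer $N\geq3$. Constants $C$, and the meaning of ``$k$ large'', may depend on $N$. We choose a center $p$, a radius $\ell$ and a point $\zeta=u$ in one of two ways:
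\begin{itemize}
\item \emph{near case:} $p\in V$, $\ell=2\log k$, and $u=(0,u'')$ with $|u|\leq\ell$;
\item \emph{far case:} $d(p,V)\geq t\log k$, $\ell=\frac1{10}\log k$, and $u=0$.
\end{itemize}
All estimates are uniform in $p$ and $u$. Let $B=\{|\zeta|<5\ell\}$. In the far case $B$ is at distance at least $t$ from $V$. Fix a radial cutoff $\chi\in C_c^\infty(B)$ that equals $1$ for $|\zeta|\leq4\ell$ and is bounded by $C$ together with its gradient in $\zeta$.

On $B$ we identify sections with functions through the frame $e^k$. We multiply the inner product of sections by $(k/\pi)^m$, which does not change $\rho_{k,V}/\rho_k$, and denote the result by $\langle\cdot,\cdot\rangle$, with norm $\|\cdot\|$. On $B$ it is given by the measure $W\,d\gamma$, where
\[
d\gamma=\pi^{-m}e^{-|\zeta|^2}d\lambda(\zeta),\qquad W=e^{|\zeta|^2-t^{-2}\phi(t\zeta)}J(t\zeta).
\]
Since $t\ell^3\to0$, Taylor's formula in $t$ and \eqref{normal} give, on $B$,
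\begin{equation}\label{taylor}
\begin{gathered}
W=1+a+O(t^N\ell^C),\qquad a=\sum_{j=1}^{N-1}t^ja_j,\\
a_1=-2\Re\big(A(\zeta')\cdot\bar\zeta''\big).
\end{gathered}
\end{equation}
The $a_j$ are real polynomials in $\zeta,\bar\zeta$ with degrees and coefficients bounded by $C$. In particular $\frac12\leq W\leq2$. We write $(f,g)=\int_Bf\bar g\,d\gamma$ and $\|f\|_B^2=(f,f)$.

If $g$ is bounded and holomorphic on $|\zeta-x|<R$, then
\begin{equation}\label{mean}
\int_{|\zeta-x|<R}g(\zeta)\,e^{x\cdot\bar\zeta}\,d\gamma=\gamma(\{|\zeta|<R\})\,g(x).
\end{equation}
To see this, put $\zeta=x+v$ and apply the mean value property to $g(x+v)e^{-\bar x\cdot v}$. Taking $R=1$ and using Cauchy--Schwarz, we get for $g$ holomorphic on $|\zeta|<4\ell$
\begin{equation}\label{point}
|g(x)|\leq Ce^{|x|^2/2}\|g\|_B\qquad(|x|\leq\ell).
\end{equation}

Let $E(\zeta)=e^{\zeta\cdot\bar u}$. Call a function \emph{tame} if it is $P_1E+P_2$, where $P_1,P_2$ are polynomials in $\zeta,\bar\zeta,\bar u$ with degrees and coefficients bounded by $C$. Call it \emph{tame holomorphic} if $\bar\zeta$ does not occur. Derivatives of tame functions are tame. A tame $f$ satisfies
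\begin{equation}\label{tame}
\|f\|_B\leq C\ell^Ce^{|u|^2/2},\qquad |f|\leq C\ell^Ce^{\ell|\zeta|}\ \text{ on }B.
\end{equation}
On the \emph{shell} $3\ell\leq|\zeta|<5\ell$ this gives $|f|^2e^{-|\zeta|^2}\leq C\ell^Ce^{-3\ell^2}$. So the $L^2(\gamma)$ norm of a tame function over the shell is $\epsilon(k)$.

\subsection{From functions to sections}
We use the standard estimate below. It is \cite[Th\'eor\`eme 5.1]{Demailly} applied to $L^k\otimes K_M^{-1}$.

\begin{theo}[H\"ormander, Demailly]\label{hormander}
Let $\Psi$ be a quasi-plurisubharmonic function on $M$, and let $k$ be large, depending on $\Psi$. If $\eta$ is a $\dbar$-closed $L^k$-valued $(0,1)$-form with $\int_M|\eta|_h^2e^{-\Psi}\omega^m<\infty$, then $\eta=\dbar v$ for some $v$ with
\[
\int_M|v|_h^2e^{-\Psi}\omega^m\leq\int_M|\eta|_h^2e^{-\Psi}\omega^m.
\]
\end{theo}

From now on $\hcal$ stands for either $\hcal_k$ or $\hcal_{k,V}$.

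\begin{lem}\label{global}
Let $F$ be tame holomorphic. If $\hcal=\hcal_{k,V}$, assume that $F$ vanishes on $V\cap B$. Then some $\sigma\in\hcal$ satisfies $\|\sigma-\chi F\|=\epsilon(k)$.
\end{lem}

\begin{proof}
For $\hcal_k$ take $\Psi=0$. For $\hcal_{k,V}$ put $c=m-n$ and $\Psi=c\log\sum|\tau_i|_h^2$. Here the $\tau_i$ are sections of a fixed power of $L$ that generate the ideal of $V$, scaled so that $\Psi\leq0$. Then $\Psi$ is quasi-plurisubharmonic and $e^{-\Psi}\asymp d(\cdot,V)^{-2c}$. (If $V$ has components of different dimensions, add their weights.)

The form $\eta=F\dbar\chi$ is supported where $4\ell\leq|\zeta|<5\ell$. We claim that its weighted norm is $\epsilon(k)$. If $\Psi=0$, or in the far case, $e^{-\Psi}\leq Ck^m$ on $B$ and the shell estimate applies. Otherwise $e^{-\Psi}\leq Ck^c|\zeta''|^{-2c}$, while \eqref{tame} for $\nabla F$ gives $|F|\leq C\ell^Ce^{5\ell^2}|\zeta''|$. The integrand is then at most $Ck^Ce^{-6\ell^2}|\zeta''|^{2-2c}$. Since $|\zeta''|^{2-2c}$ is locally integrable, the claim follows.

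Take $v$ from Theorem \ref{hormander}. Then $\|v\|=\epsilon(k)$ and $\sigma=\chi F-v$ is holomorphic, so $v$ is smooth. For $\hcal_{k,V}$ the weight $e^{-\Psi}$ is not integrable near any point of $V$. Hence $v$, and with it $\sigma$, vanishes on $V$.
\end{proof}

\section{Calculations near $V$}\label{calc}

Write $a=\sum a_{\alpha\beta}\zeta^\alpha\bar\zeta^\beta$. For entire $f$ define
\[
Tf=\sum a_{\alpha\beta}\,\partial^\beta(\zeta^\alpha f),\qquad
Qf=\begin{cases}f-f(\zeta',0)&\text{for $\hcal_{k,V}$ in the near case,}\\ f&\text{otherwise.}\end{cases}
\]
Both $t^{-1}T$ and $Q$ preserve tame holomorphic functions; for $Q$ this holds because $E(\zeta',0)=1$. So
\[
F=\sum_{j=0}^{N-1}(-QT)^jQE
\]
is tame holomorphic, and $QF=F$. Let $K_u\in\hcal$ be the reproducing kernel at $u$, defined by $\langle s,K_u\rangle=s(u)$ for all $s\in\hcal$.

\begin{prop}\label{kernel}
For $|x|\leq\ell$ we have $|K_u(x)-F(x)|\leq Ct^{N-1}e^{(|x|^2+|u|^2)/2}$.
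\end{prop}

\begin{proof}
Let $s\in\hcal$ with $\|s\|=1$, so that $\|s\|_B\leq2$. Write $\approx$ for equality up to $O(t^{N-1}e^{|u|^2/2})$. We claim that
\begin{align*}
\langle s,\chi F\rangle=(\chi s,WF)
&\overset{(1)}{\approx}(\chi s,(1+a)F)
\overset{(2)}{\approx}(\chi s,(1+T)F)\\
&\overset{(3)}{=}(\chi s,Q(1+T)F)
\overset{(4)}{\approx}(\chi s,QE)
\overset{(3)}{=}(\chi s,E)
\overset{(5)}{\approx}s(u).
\end{align*}

(1) This follows from \eqref{taylor} and \eqref{tame}.

(2) We have $\zeta_je^{-|\zeta|^2}=-\partial_{\bar\zeta_j}e^{-|\zeta|^2}$, and $s$ is holomorphic. For tame $f$, integration by parts therefore gives
\[
(\chi s,\bar\zeta_jf)=(\chi s,\partial_{\zeta_j}f)+(s\,\partial_{\bar\zeta_j}\chi,f).
\]
The last term is an integral over the shell, so it is $\epsilon(k)$. Repeating this step replaces $\bar\zeta^\beta\zeta^\alpha F$ by $\partial^\beta(\zeta^\alpha F)$.

(3) If $Q\neq\mathrm{id}$, the average of $s(\zeta',e^{i\theta}\zeta'')$ over $\theta$ is $s(\zeta',0)=0$. These rotations preserve $\chi$ and $\gamma$, so $\chi s$ is orthogonal to every function of $\zeta'$ alone.

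(4) The sum telescopes: $Q(1+T)F=QE-(-QT)^NQE$. The last term is $t^N$ times a tame function, so \eqref{tame} applies.

(5) The ball $|\zeta-u|<4\ell$ lies in $B$, and its indicator function differs from $\chi$ only on the shell. By \eqref{mean}, $(\chi s,E)=(1-\epsilon(k))s(u)+\epsilon(k)$, and \eqref{point} bounds $s(u)$.

This proves the claim. With $\sigma$ from Lemma \ref{global}, it says that $\langle s,K_u-\sigma\rangle\approx0$ for every unit vector $s\in\hcal$. Since $K_u-\sigma\in\hcal$, we obtain $\|K_u-\sigma\|\approx0$, and hence $\|K_u-\chi F\|\approx0$. Now apply \eqref{point}.
\end{proof}

We now write $K_u,F$ for the objects attached to $\hcal_k$, and $K^V_u,F^V$ for those attached to $\hcal_{k,V}$. If $z$ is the point $\zeta=u$, then
\[
\frac{\rho_{k,V}}{\rho_k}(z)=\frac{K_u^V(u)}{K_u(u)}.
\]

\begin{proof}[Proof of Theorem \ref{away}]
Use the far case with $p=z$. Then $F^V=F$ and $F(0)=1+O(t)$. By Proposition \ref{kernel} the quotient is $1+O(t^{N-1})$, and $N$ is arbitrary.
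\end{proof}

\begin{lem}\label{shape}
In the near case, for $x=(0,x'')$,
\[
F(x)=(1+t^2P_1)\,e^{x\cdot\bar u},\qquad F(x)-F^V(x)=1+t^2P_2,
\]
where $P_1,P_2$ are polynomials in $x,\bar u$ with degrees and coefficients bounded by $C$.
\end{lem}

\begin{proof}
In this proof all polynomials have bounded degrees and coefficients, and $Qf=f-f(\zeta',0)$. The function $T^jE$ is $t^jE$ times a polynomial. The operator $t^{-1}T$ preserves polynomials, and $Q-\mathrm{id}$ maps tame holomorphic functions to polynomials. By induction, $T^jE-(QT)^jQE$ is $t^j$ times a polynomial. For $j=0$ it equals $1$.

It remains to see that the terms of order $t$ vanish on $\zeta'=0$. By \eqref{taylor}, the coefficient of $t$ in $T$ is
\[
T_1=-\sum_i\big(A_i(\zeta')\,\partial_{\zeta_i''}+\zeta_i''\,\bar A_i(\partial_{\zeta'})\big),
\]
where $\bar A_i$ is $A_i$ with conjugated coefficients. The functions $E$ and $QE=E-1$ do not depend on $\zeta'$, and $A(0)=0$. So $T_1E$ and $T_1QE$ vanish on $\zeta'=0$, and therefore so does $QT_1QE$.
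\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{distance}, $z$ is a point $u$ of the near case, and
\begin{equation}\label{ru}
kr^2=|u|^2\big(1+O(t^2|u|^2)\big).
\end{equation}
Proposition \ref{kernel} and Lemma \ref{shape} at $x=u$ give
\begin{align*}
K_u(u)&=e^{|u|^2}\big(1+t^2P_1+O(t^{N-1})\big),\\
K_u(u)-K_u^V(u)&=1+t^2P_2+O\big(t^{N-1}e^{|u|^2}\big).
\end{align*}
Dividing and using \eqref{ru}, we find
\begin{equation}\label{quotient}
1-\frac{\rho_{k,V}}{\rho_k}(z)=e^{-kr^2}\Big(1+O\big(t^2(1+|u|)^C\big)\Big)+O(t^{N-1}).
\end{equation}
The relative error here is at most $t$ once $k$ is large, depending on $N$. Since $N$ is arbitrary, (ii) follows; for each $N$ the finitely many remaining $k$ are absorbed in $C_N$.

For (i) take $N=3$. The right side of \eqref{quotient} is then $e^{-kr^2}+O(t^2)$. This proves (i) when $|u|\geq1$, since $1-e^{-kr^2}$ is then bounded below.

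For small $u$, let both $x$ and $u$ range over the unit ball of $\{0\}\times\C^{m-n}$, and put
\[
D(x,u)=K_u^V(x)-(e^{x\cdot\bar u}-1).
\]
By Proposition \ref{kernel} and Lemma \ref{shape}, $D=O(t^2)$. It is holomorphic in $x$ and in $\bar u$. It vanishes when $x=0$ and when $u=0$, because $p\in V$. The Schwarz lemma in each variable gives $|D|\leq Ct^2|x||u|$. Hence
\[
K_u^V(u)=(e^{|u|^2}-1)(1+O(t^2)),\qquad K_u(u)=e^{|u|^2}(1+O(t^2)).
\]
By \eqref{ru} the quotient is $(1-e^{-kr^2})(1+O(t^2))$, which completes the proof.
\end{proof}

\section{An example in the neck}\label{neck}

Christ \cite{Christ} and Hezari and Xu \cite{HX} have studied how the decay of the Bergman kernel far from the diagonal depends on the regularity of $h$. The following example is in the same spirit. It shows that the last term in Theorem \ref{main}(ii) is needed.

\begin{prop}
There is a smooth positively curved metric on $\ocal(1)\to\CP^1$ such that, for $V=\{0\}$, the supremum of $e^{kr^2}(1-\rho_{k,V}/\rho_k)$ over the neck is unbounded as $k\to\infty$.
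\end{prop}

\begin{proof}
Fix a smooth $\beta\geq0$ with integral $1$, supported in the unit disc. Choose a large integer $k_1$ and integers $k_{\nu+1}\geq e^{k_\nu}$. For each $\nu\geq1$ write
\begin{gather*}
k=k_\nu,\qquad q=\lfloor\log k\rfloor,\qquad y=e^{\nu+2},\qquad\zeta=\sqrt k\,z,\\
b=k^{-\nu}\beta\big(q(\zeta-y)\big),\qquad\psi_\nu=b/k .
\end{gather*}
Note that $y^4\leq q$. The $\psi_\nu$ have disjoint supports in $0<|z|<1$, and $\|\psi_\nu\|_{C^j}=O(k^{j/2-\nu-1}q^j)$. So $\psi=\sum\psi_\nu$ is smooth, small in $C^2$, and vanishes to infinite order at $0$. Put $\phi_0=\log(1+|z|^2)$ and $\phi=\phi_0+\psi$. This weight has positive curvature, and $\phi_0\pm\psi\geq|z|^2/2$ for $|z|\leq1$. Both $\phi$ and $r^2$ equal $|z|^2+O(|z|^4)$.

Suppose that the supremum is bounded, and let $\nu\to\infty$. Let $f$ be the polynomial with $f(0)=1$ that spans $\hcal_{k,V}^\perp$. Then
\[
1-\frac{\rho_{k,V}}{\rho_k}(z)=|f|^2e^{-k\phi}\,\frac{\rho_k(0)}{\rho_k(z)}.
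\]
Since $\rho_k\sim k/\pi$, we have $|f|\leq Ce^{k\phi/2}$ everywhere. The circle $|\zeta|=q/2$ lies in the neck, so our assumption gives $|f|\leq C$ on it, and hence inside it. By Cauchy's estimates, the coefficient of $\zeta^q$ in $f$ is $O((2/q)^q)$. They also give $f=1+o(1)$ and $f_\zeta=O(1/q)$ on the support of $b$.

Let $d\mu=e^{-k\phi}\phi_{z\bar z}\,d\lambda(\zeta)$, and define $\mu_0$ in the same way from $\phi_0$. Since $\zeta^q\in\hcal_{k,V}$, we have $\int\zeta^q\bar f\,d\mu=0$. By \eqref{monomials}, $|\int\zeta^q\bar f\,d\mu_0|\leq C(2/q)^qq!\leq Ck$. Therefore
\begin{equation}\label{contra}
\int\zeta^q\bar f\,d(\mu-\mu_0)=O(k).
\end{equation}
We split this integral over the supports of the $\psi_j$. Those with $j>\nu$ lie in $|\zeta|\leq1$ and contribute $O(1)$ in total. Those with $j<\nu$ lie in $1/\log k\leq|z|^2\leq1$. There the integrand is at most $Ck^{q/2}e^{-k|z|^2/4}$, so they contribute $o(1)$.

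On the support of $b$, which has area $O(q^{-2})$, the density of $\mu-\mu_0$ is
\[
e^{-|\zeta|^2}\big(b_{\zeta\bar\zeta}-b+O(k^{-\nu-1}q^3)\big).
\]
On the same set, $H=\zeta^q\bar fe^{-|\zeta|^2}$ equals $(1+o(1))y^qe^{-y^2}$, and
\[
H_{\zeta\bar\zeta}-H=\Big[-2+\Big(\frac q\zeta-\bar\zeta\Big)\big(\overline{f_\zeta/f}-\zeta\big)\Big]H=-(1+o(1))\,qH.
\]
Integrating by parts, we see that the contribution of $\psi_\nu$ is
\[
-(1+o(1))\,k^{-\nu}q^{-1}y^qe^{-y^2}.
\]
Since $y^q\geq k^{\nu+2}/y$ and $y^2\leq\sqrt q$, its modulus is at least $k^{2-o(1)}$. This contradicts \eqref{contra}.
\end{proof}

\end{document}
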